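\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CR}{\operatorname{cr}}
\newcommand{\RCR}{\overline{\operatorname{cr}}}
\newcommand{\ssq}{\operatorname{ssq}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Sf}{\mathcal S}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf Rectilinear Crossing Number of Graphs Excluding\\ an Arbitrary Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The crossing number $\CR(G)$ and the rectilinear crossing number $\RCR(G)$ count the fewest crossings in a plane drawing of $G$ whose edges are, respectively, curves and line segments. Dujmovi\'c and La Rose (2024) showed that $\RCR(G)=O(\Delta n)$ for $n$-vertex graphs of maximum degree $\Delta$ that exclude a single-crossing graph as a minor. They asked for the same bound for any excluded minor. A linear bound was open even for toroidal graphs of bounded degree.

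We prove that, for every fixed graph $H$, every $H$-minor-free graph $G$ satisfies $\RCR(G)=O(\sum_v\deg(v)^2)$, and hence $\RCR(G)=O(\Delta n)$. Both bounds are tight up to a constant factor. The proof has two parts. First, \emph{every} graph satisfies $\RCR(G)=O(\CR(G)+\sum_v\deg(v)^2)$, which removes a factor $\log n$ from the previous bound. Second, $H$-minor-free graphs satisfy $\CR(G)=O(\sum_v\deg(v)^2)$, as conjectured by Wood and Telle (2007).
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we call them multigraphs. We write $|G|$, $\|G\|$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of $G$, and we put
\[
\ssq(G):=\sum_{v\in V(G)}\deg(v)^2\le 2\Delta(G)\|G\|.
\]
The \emph{crossing number} $\CR(G)$ is the least number of crossings in a drawing\footnote{In a drawing, vertices are distinct points and edges are simple curves that avoid all vertices except their ends. No three edges share an interior point. A \emph{crossing} is a common interior point of two edges.} of $G$ in the plane. The \emph{rectilinear crossing number} $\RCR(G)$ is the same minimum over drawings whose edges are segments. If the vertices must also be in convex position, we obtain the \emph{convex crossing number} $\CR^*(G)$.

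By the crossing lemma \cite{ACNS,Leighton}, $\CR(G)\ge\|G\|^3/(64|G|^2)$ whenever $\|G\|\ge4|G|$. So only sparse classes can have crossing number linear in $|G|$. Classes with an excluded minor are sparse \cite{Kostochka,Thomason}, but the graphs $K_{3,n}$ show that the degrees must also enter any bound. For drawings with curves, the following is known.

\begin{thm}[Pach and T\'oth \cite{PT}; B\"or\"oczky, Pach and T\'oth \cite{BPT}]\label{thm:genus}
Every graph $G$ of Euler genus at most $\gamma$ satisfies $\CR(G)=O_\gamma(\ssq(G))$.
\end{thm}

\begin{thm}[Dujmovi\'c, Kawarabayashi, Mohar and Wood \cite{DKMW}]\label{thm:dkmw}
Every $H$-minor-free graph $G$ satisfies $\CR(G)=O_H(\Delta(G)|G|)$.
\end{thm}

Theorem~\ref{thm:dkmw} improved an $O_H(\Delta(G)^2|G|)$ bound of Wood and Telle \cite{WT}, who conjectured the stronger bound $O_H(\ssq(G))$. Besides bounded genus, the conjecture was known for $H=K_5$ and $H=K_{3,3}$ \cite{DKMW}.

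These results do not transfer directly to straight edges, since Bienstock and Dean \cite{BD93} found graphs with $\CR(G)=4$ and $\RCR(G)$ arbitrarily large. The known transfer passes through convex drawings and loses a logarithm.

\begin{thm}[Shahrokhi, S\'ykora, Sz\'ekely and Vr\v{t}o \cite{SSSV}; see also \cite{EGS}]\label{thm:log}
Every graph $G$ satisfies $\RCR(G)\le\CR^*(G)=O\big((\CR(G)+\ssq(G))\log|G|\big)$.
\end{thm}

Sol\'e-Pi \cite{Sole} strengthened this by replacing $\CR(G)$ with the pair crossing number, again with the logarithm. For convex drawings the logarithm is necessary, even for planar grids \cite{SSSV}. Linear rectilinear bounds were obtained for bounded-degree graphs that have bounded treewidth or no $K_{3,3}$ minor \cite{WT,DKMW}. The next theorem covers both cases and is the work closest to ours.

\begin{thm}[Dujmovi\'c and La Rose \cite{DL}]\label{thm:dl}
If $\CR(H)\le1$, then every $H$-minor-free graph $G$ satisfies $\RCR(G)=O_H(\Delta(G)|G|)$.
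\end{thm}

Dujmovi\'c and La Rose asked whether the hypothesis on $H$ can be dropped. They noted that no linear bound was known even for toroidal graphs of bounded degree. Our main result drops the hypothesis and also sharpens the bound.

\begin{thm}\label{thm:main}
For every graph $H$ there is a constant $c$ such that every $H$-minor-free graph $G$ satisfies $\RCR(G)\le c\cdot\ssq(G)$. In particular, $\RCR(G)=O_H(\Delta(G)|G|)$.
\end{thm}

Both bounds are tight up to a constant factor. Indeed, there are $K_{3,3}$-minor-free graphs of arbitrarily large order and maximum degree with $\CR(G)=\Omega(\ssq(G))=\Omega(\Delta(G)|G|)$ \cite{DKMW}.

We deduce Theorem~\ref{thm:main} from two results. The first applies to all graphs.

\begin{thm}\label{thm:straight}
There is an absolute constant $C$ such that every graph $G$ satisfies
\[
\RCR(G)\le C\cdot\big(\CR(G)+\ssq(G)\big).
\]
\end{thm}

The examples of Bienstock and Dean show that the term $\ssq(G)$ cannot be deleted. Theorems~\ref{thm:dkmw} and~\ref{thm:straight} already answer the question of \cite{DL}. The second result is the conjecture of Wood and Telle.

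\begin{thm}\label{thm:wt}
Every $H$-minor-free graph $G$ satisfies $\CR(G)=O_H(\ssq(G))$.
\end{thm}

Djidjev and Vr\v{t}o \cite{DV} proved that $\CR(G)=O(g\Delta(G)|G|)$ for graphs of orientable genus $g$. Their bound, Euler's formula and Theorem~\ref{thm:straight} give the following.

\begin{cor}
Every graph $G$ of orientable genus $g\ge1$ satisfies $\RCR(G)=O(g\Delta(G)|G|)$.
\end{cor}

If $G$ has average degree $d\ge8$, then the crossing lemma gives $\CR(G)\ge d^2\|G\|/256$. So Theorem~\ref{thm:straight} also implies the following.

\begin{cor}
If $G$ has average degree $d\ge8$, then $\RCR(G)=O\big((1+\Delta(G)/d^2)\CR(G)\big)$. In particular, $\RCR(G)=\Theta(\CR(G))$ for all regular graphs of degree at least $8$.
\end{cor}

As a by-product, Corollary~\ref{cor:convex} shows that $\CR^*(G)=O(k\ssq(G))$ for graphs of treewidth $k$. The previous bound was $O(k^3\Delta(G)^2|G|)$ \cite{WT}.

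Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:main}--\ref{thm:wt}, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Constants in $O(\cdot)$ are absolute unless a subscript says otherwise. The parameters $\CR$, $\RCR$, $\CR^*$ and $\ssq$ are additive over components. So we assume throughout that the graph $G$ to be drawn is connected and has an edge.

\subsection{Multigraphs and Routings}

A multigraph may have parallel edges, which are drawn as different curves. Loops created by identifying vertices are deleted. Theorem~\ref{thm:genus} holds for multigraphs, because subdividing every edge at most triples $\ssq$. The \emph{planarization} of a drawing is obtained by placing a new vertex at each crossing.

A \emph{routing} of a multigraph $K$ in a graph $\Gamma$ consists of a map $\varphi:V(K)\to V(\Gamma)$ and, for each edge $uv$ of $K$, a path from $\varphi(u)$ to $\varphi(v)$, possibly a single vertex. The \emph{load} of $x\in V(\Gamma)$ is the number of edges of $K$ whose path contains $x$. The \emph{cost} of the routing is the sum of the squared loads. The next lemma is a form of Leighton's embedding method \cite{Leighton}.

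\begin{lem}\label{lem:route}
If $K$ has a routing of cost $L$ in $\Gamma$, then there is a multigraph $K'$, whose underlying simple graph is a subgraph of $\Gamma$, with $\ssq(K')\le4L$ and $\CR(K)\le\CR(K')+L$.
\end{lem}

\begin{proof}
Let $K'$ have vertex set $V(\Gamma)$ and one copy of each edge of $\Gamma$ for each path that uses it. Degrees in $K'$ are at most twice the loads. In an optimal drawing of $K'$, clear a small disk around each vertex $x$ and place $\varphi^{-1}(x)$ in it. Complete each path containing $x$ by one segment in this disk, in such a way that no three segments share an interior point. This adds at most $L$ crossings. Finally, remove self-crossings by shortcutting.
\end{proof}

\subsection{Decompositions and Treewidth}

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $W\subseteq V(G)$ to each node of a tree, so that each edge lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree. For a path we speak of a \emph{path decomposition}. The \emph{width} is the maximum bag size minus one, and the \emph{treewidth} of $G$ is the least possible width. The sets $W\cap W'$, for bags at adjacent nodes, are the \emph{adhesion sets}. The \emph{torso} of $W$ is $G[W]$ with each adhesion set of $W$ made into a clique. We use two standard facts.
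\begin{enumerate}[(T1)]
\item For any non-negative vertex weights, there is a bag $W$ such that each component of $G-W$ has at most half of the total weight.
\item For any bag $W$, the neighbours of a component of $G-W$ lie in one adhesion set of $W$.
\end{enumerate}

A graph $\Gamma$ is \emph{$k$-almost embeddable} if, for some set $A$ of at most $k$ vertices, $\Gamma-A=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_p$ with $p\le k$, where the following hold.
\begin{itemize}
\item $\Gamma_0$ is embedded in a surface of Euler genus at most $k$, and the \emph{vortices} $\Gamma_1,\dots,\Gamma_p$ are pairwise disjoint.
\item The vortices have associated closed disks in the surface, whose interiors are disjoint from each other and from $\Gamma_0$.
\item For each vortex $\Gamma_i$, the vertices $x_1,\dots,x_m$ of $\Gamma_0\cap\Gamma_i$ lie in this order on the boundary of its disk, and $\Gamma_i$ has a path decomposition $(W_1,\dots,W_m)$ of width at most $k$ with $x_t\in W_t$ for all $t$.
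\end{itemize}

\begin{thm}[Robertson and Seymour \cite{RS}]\label{thm:rs}
For every graph $H$ there is an integer $k$ such that every $H$-minor-free graph has a tree decomposition whose torsos are $k$-almost embeddable and whose adhesion sets have size at most $k$.
\end{thm}

\subsection{Conformal Maps and the Maximal Function}

We identify the plane with $\mathbb C$ and write $B(x,r)$ for the open disk with centre $x$ and radius $r$. We need three classical theorems.
\begin{enumerate}[({A}1)]
\item \emph{Koebe's uniformization theorem} \cite[Chapter III]{AS}. A connected Riemann surface that is homeomorphic to an open subset of the plane admits an injective holomorphic map into $\mathbb C$.
\item \emph{Koebe's one-quarter and growth theorems} \cite[Chapter 2]{Duren}. Let $\Phi$ be injective and holomorphic on $B(o,R)$, and let $a=R|\Phi'(o)|$. Then the image of $\Phi$ contains $B(\Phi(o),a/4)$. Moreover, $|\Phi(z)-\Phi(o)|\le a\theta/(1-\theta)^2$ whenever $|z-o|\le\theta R$ and $0\le\theta<1$.
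\item \emph{The Hardy--Littlewood maximal theorem} \cite[Chapter I]{Stein}. For $\sigma\ge0$, let $M\sigma(x)$ be the supremum of the averages of $\sigma$ over open disks containing $x$. Then $\|M\sigma\|_2=O(\|\sigma\|_2)$, where $\|\cdot\|_2$ is the norm of $L^2(\mathbb R^2)$.
\end{enumerate}

\subsection{Rectilinear Drawings}

A finite point set is in \emph{general position} if no two different pairs of its points span parallel or equal lines. In particular, no three of its points are collinear.

Suppose that $V(G)$ is such a set. Let $\QQ_a,\QQ_{a+1},\dots,\QQ_b$ be partitions of $V(G)$, each refining the one before, where $\QQ_a=\{V(G)\}$ and $\QQ_b$ consists of singletons. Choose a representative vertex in each part, and let $v_j$ be the representative of the part of $\QQ_j$ containing $v$. The \emph{level} of an edge $e=uw$ is the least $j$ with $u_j\ne w_j$. For this $j$, the \emph{shadow} $\hat e$ is the closed segment $u_jw_j$.

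We draw each part inside a tiny disk, as Dujmovi\'c and La Rose \cite{DL} do for the pieces of a clique-sum.

\begin{lem}\label{lem:nested}
$\RCR(G)$ is at most the number of pairs of edges $e,f$ of the following two types.
\begin{enumerate}[(a)]
\item The edges $e$ and $f$ have the same level, and $\hat e$ meets $\hat f$.
\item The level of $e$ is less than the level $j$ of $f$, some end $u$ of $e$ lies in the part of $\QQ_{j-1}$ that contains $f$, and $\hat f$ meets the line through $u_j$ parallel to $\hat e$.
\end{enumerate}
\end{lem}

\begin{proof}
Place $v$ at $\sum_{j=a+1}^b\varepsilon^jv_j$. These points are distinct for small $\varepsilon>0$. Suppose that the segments of two edges $e$ and $f$, of levels $i\le j$, meet for arbitrarily small $\varepsilon$. We show that the pair has type (a) or (b).

Let $k\le i$ be the least index for which the ends of $e$ and $f$ are not all in one part of $\QQ_k$. Subtract the common terms of index less than $k$, multiply by $\varepsilon^{-k}$, and let $\varepsilon\to0$. Each end $v$ tends to $v_k$, and the limits of the two segments meet. If $k<i$, these limits are two distinct points, which is impossible. So $k=i$, and if $i=j$ we have type (a).

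Let $i<j$. Then $f$ tends to a point of $V(G)$ on $\hat e$. By general position, this point is $u_i$ for an end $u$ of $e$. Let $k'$ be the least index for which $u$ and the ends of $f$ are not all in one part of $\QQ_{k'}$. Then $i<k'\le j$. Rescale in the same way at index $k'$. The line containing $e$ tends to the line through $u_{k'}$ parallel to $\hat e$, and the limit of $f$ meets this line.

If $k'<j$, the limit of $f$ is a point of $V(G)$ other than $u_{k'}$. These two points lie in one part of $\QQ_i$, while the ends of $\hat e$ do not. This contradicts general position. So $k'=j$, and we have type (b).

Thus, for small $\varepsilon$, all other pairs of segments are disjoint. They stay disjoint under a small generic perturbation, which yields a rectilinear drawing.
\end{proof}

\section{Main Result}\label{sec:main}

The proof of Theorem~\ref{thm:main} has two independent steps.

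\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item We prove Theorem~\ref{thm:straight} in Sections~\ref{sec:layout}--\ref{sec:count}. A conformal map turns an optimal drawing into a placement of the vertices in which the density of edges has small $L^2$ norm. Drawing the edges straight at this point could still be costly, since a segment may run through very dense regions. We therefore cut the dense regions into clusters and shrink each cluster almost to a point, for every density threshold $4^j$. The maximal theorem pays for all thresholds at once, and so no logarithm appears.
\item We prove Theorem~\ref{thm:wt} in Sections~\ref{sec:insert}--\ref{sec:sums}. We take the graph apart one bag at a time, always choosing a bag that balances the edges leading to vertices already removed. This controls the sum of the squares of the boundary sizes.
\end{enumerate}

Several ingredients are borrowed. Conformal geometry, in the form of circle packings, was used for graph separators by Miller, Teng, Thurston and Vavasis \cite{MTTV}. Lemma~\ref{lem:layout} is a length--area argument, and Lemma~\ref{lem:sigma} uses the duality argument of Bojarski \cite{Bojarski}. The clusters combine the Calder\'on--Zygmund and Whitney decompositions \cite{Stein} with random radii as in Bartal \cite{Bartal}. Charging crossings along a hierarchy goes back to Bhatt and Leighton \cite{BL}; see also \cite{EGS}. Lemma~\ref{lem:insert} uses Baker's layering \cite{Baker}. Representing the pieces attached to a bag by single vertices follows \cite{DKMW,DL}.

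\subsection{From Drawings to Layouts}\label{sec:layout}

A \emph{layout} of $G$ places the vertices at points in general position. We identify vertices with their points, and write $|e|$ for the distance between the ends of an edge $e$. A layout also has radii $r_v>0$ such that the disks $B(v,r_v)$ are pairwise disjoint. Finally, it has non-negative functions $\rho_e\in L^2(\mathbb R^2)$, one for each edge, such that
\begin{equation}\label{eq:layout}
\int_{B(u,t)}\rho_e\ \ge\ \frac t3\qquad\text{whenever $u$ is an end of $e$ and $r_u\le t\le|e|$.}
\end{equation}
Note that $|uv|\ge r_u+r_v$. The \emph{energy} of the layout is $\|\rho\|_2^2$, where $\rho:=\sum_e\rho_e$.

\begin{lem}\label{lem:layout}
$G$ has a layout of energy $O(\CR(G)+\ssq(G))$.
\end{lem}

\begin{proof}
Take an optimal drawing of $G$. Its crossings are transversal, and its planarization has $\|G\|+2\CR(G)$ edges. We build a surface $\Sf$ from the following open squares.
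\begin{itemize}
\item For each vertex $v$ of $G$, take a square of side $20\deg(v)$ with centre $o_v$. Mark $\deg(v)$ consecutive open unit intervals, called \emph{ports}, centred on its bottom side.
\item For each crossing, take a unit square whose four open sides are ports.
\item For each edge of the planarization, take a unit square. Glue two of its opposite open sides isometrically to one port at each end of the edge.
\end{itemize}
Assign the ports in the cyclic orders given by the drawing, and glue so as to respect orientation. The squares and the glued intervals form a connected, oriented, flat surface $\Sf$, which is thus a Riemann surface. It is homeomorphic to a thin open neighbourhood of the drawing, and its area is $400\ssq(G)+\|G\|+3\CR(G)$. By (A1), there is an injective holomorphic map $\Phi:\Sf\to\mathbb C$. We compute $|\Phi'|$ in the flat coordinates.

Each edge $e=uv$ of $G$ gives a rectangular strip $\Sf_e\subseteq\Sf$ of width $1$. It starts on the horizontal midline of the square of $u$, runs down to the port of $e$, passes through the unit squares along $e$, and runs up to the midline of the square of $v$. Each point of $\Sf$ lies in at most two strips. Define $\rho_e(\Phi(z)):=1/|\Phi'(z)|$ for $z\in\Sf_e$, and $\rho_e:=0$ elsewhere. The Jacobian of $\Phi$ is $|\Phi'|^2$, so $\|\rho\|_2^2\le4\operatorname{area}(\Sf)$. Let $\gamma_y$, for $0<y<1$, be the images under $\Phi$ of the lengthwise lines of $\Sf_e$. For every open set $U$,
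\begin{equation}\label{eq:length}
\int_U\rho_e=\int_{\Sf_e\cap\Phi^{-1}(U)}|\Phi'|=\int_0^1\operatorname{length}(\gamma_y\cap U)\,dy.
\end{equation}

Let $a_v:=10\deg(v)|\Phi'(o_v)|$ and $r_v:=a_v/5$. Place each vertex $v$ within distance $a_v/100$ of $\Phi(o_v)$, in general position. Apply (A2) to the disk inscribed in the square of $v$. The image of this disk contains $B(v,r_v)$, so the disks $B(v,r_v)$ are disjoint. The strips end within distance $\deg(v)/2$ of $o_v$. So, taking $\theta=1/20$, the corresponding ends of the curves $\gamma_y$ are within distance $(\frac{20}{361}+\frac1{100})a_v<r_v/3$ of $v$.

Now let $e=uv$ and $r_u\le t\le|e|$. Each $\gamma_y$ starts within distance $t/3$ of $u$, and ends at distance at least $|e|-r_v/3\ge2t/3$ from $u$. It therefore has length at least $t/3$ inside $B(u,t)$. So \eqref{eq:length} gives \eqref{eq:layout}.
\end{proof}

\subsection{Density and Scales}

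Fix a layout of $G$. Choose an end $z_e$ of each edge $e$, and put
\[
B_e:=B(z_e,10|e|),\qquad \sigma:=\sum_e\frac{\mathbf 1_{B_e}}{|e|},\qquad I_e:=\int\rho_e\,M\sigma .
\]
The function $\sigma$ is bounded and has bounded support. We will charge $O(I_e)$ crossings to $e$, in expectation.

\begin{lem}\label{lem:sigma}
$\sum_eI_e=O(\|\rho\|_2^2)$.
\end{lem}

\begin{proof}
Let $m_e$ be the average of $\sigma$ over $B_e$. Since $M\sigma\ge m_e$ on $B_e$, inequality \eqref{eq:layout} with $t=|e|$ gives $I_e\ge m_e|e|/3$. By the Cauchy--Schwarz inequality and (A3),
\[
\|\sigma\|_2^2=100\pi\sum_em_e|e|\le300\pi\sum_eI_e\qquad\text{and}\qquad\sum_eI_e=\int\rho\,M\sigma=O(\|\rho\|_2\|\sigma\|_2).
\]
Hence $\|\sigma\|_2=O(\|\rho\|_2)$, and the lemma follows.
\end{proof}

For $j\in\mathbb Z$, call a disk \emph{$j$-heavy} if the average of $\sigma$ over it exceeds $4^j$. The \emph{$j$-th scale} at a point $x$ is
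\[
s_j(x):=\sup\Big(\{0\}\cup\Big\{r-\tfrac{|x-c|}{100}:B(c,r)\text{ is $j$-heavy}\Big\}\Big).
\]
This is finite because $\sigma$ is integrable. It vanishes identically for large $j$, and for each $x$ it tends to infinity as $j\to-\infty$.

\begin{lem}\label{lem:scales}
For all $j$, $x$ and $y$:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $|s_j(x)-s_j(y)|\le|x-y|/100$;
\item $s_{j-1}(x)\ge2s_j(x)$;
\item if $r>s_j(x)$, then the average of $\sigma$ over $B(x,r)$ is at most $4^j$;
\item $M\sigma\ge4^j/108^2$ on $B(x,4s_j(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
(S1) and (S3) follow from the definition. If $B(c,r)$ is $j$-heavy, then $B(c,2r)$ is $(j-1)$-heavy, which gives (S2). For (S4), assume $s_j(x)>0$ and take a $j$-heavy disk $B(c,r)$ with $r-|x-c|/100>s_j(x)/2$. Then $B(c,108r)$ contains $B(x,4s_j(x))$, and the average of $\sigma$ over it exceeds $4^j/108^2$.
\end{proof}

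\subsection{Random Partitions}

For an edge $e$, put $s_j(e):=s_j(z_e)$ and $\ell_j(e):=\max\{|e|,s_j(e)\}$. A partition \emph{cuts} $e$ if the ends of $e$ lie in different parts.

\begin{lem}\label{lem:partition}
For each $j$ there is a random partition $\PP_j$ of $V(G)$ with the following properties, where \textup{(P1)} and \textup{(P3)} hold for every outcome.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item The part containing a vertex $v$ lies within distance $4s_j(v)$ of $v$.
\item If $|e|<s_j(e)$, then $e$ is cut with probability $O(|e|/s_j(e))$.
\item Let $t>0$, and let $S$ be a segment of length at most $t$. Then $O(4^jt)$ cut edges $e$ satisfy both $\ell_j(e)\le t$ and $\operatorname{dist}(z_e,S)\le6\ell_j(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $s$ and $\ell$ for $s_j$ and $\ell_j$. Call $e$ \emph{short} if $|e|<s(e)$, and \emph{long} otherwise.

\smallskip\noindent\textbf{Centres.}
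Go through the vertices with $s(v)>0$ in any order. Make $v$ a \emph{centre} unless $|v-c|\le s(c)$ for an earlier centre $c$. Distinct centres $c,c'$ are then more than $\min\{s(c),s(c')\}$ apart. If $s(x)>0$, then by (S1) every centre $c$ within distance $20s(x)$ of $x$ has $0.8s(x)\le s(c)\le1.2s(x)$. Comparing areas shows that
\begin{equation}\label{eq:centres}
\text{there are $O(1)$ centres within distance $20s(x)$ of $x$.}
\end{equation}

\noindent\textbf{Radii.}
Fix a centre $c$. A radius in $[s(c),2s(c)]$ \emph{separates} $e$ if the closed disk of that radius about $c$ contains exactly one end of $e$. The radii that separate $e$ form a set of measure at most $|e|$. Let $E_c$ be the set of short edges that are separated by some such radius. For $e\in E_c$, (S1) gives
\begin{equation}\label{eq:Ec}
0.9s(c)\le s(e)\le1.1s(c),\qquad |z_e-c|\le4s(c)\le5s(e),\qquad B_e\subseteq B(c,15s(c)).
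\end{equation}
By (S3),
\[
100\pi\sum_{e\in E_c}|e|\le\int_{B(c,15s(c))}\sigma\le225\pi\,4^js(c)^2 .
\]
So a uniformly random radius separates at most $2.25\cdot4^js(c)$ short edges on average. By Markov's inequality, the radii that separate at most $5\cdot4^js(c)$ short edges form a set of measure at least $s(c)/2$. Choose $t_c$ uniformly from this set, and let $D_c$ be the closed disk of radius $t_c$ about $c$.

Put two distinct vertices in the same part of $\PP_j$ if both have positive scale and they belong to exactly the same disks $D_c$.

\smallskip\noindent\textbf{Proof of (P1).}
If $s(v)=0$, then $v$ forms a part by itself. Otherwise $|v-c|\le s(c)$ for some centre $c$. The part of $v$ lies in $D_c$, and hence within distance $3s(c)\le4s(v)$ of $v$.

\smallskip\noindent\textbf{Proof of (P2).}
Both ends of a short edge $e$ have positive scale. So if $e$ is cut, some $t_c$ separates it. By \eqref{eq:centres} and \eqref{eq:Ec}, there are $O(1)$ centres $c$ with $e\in E_c$. For each of them, $t_c$ separates $e$ with probability at most $2|e|/s(c)=O(|e|/s(e))$.

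\smallskip\noindent\textbf{Proof of (P3).}
We first show that every point $x$ satisfies
\begin{equation}\label{eq:pointwise}
\sum_{e\text{ cut},\ |x-z_e|\le7\ell(e)}\frac1{\ell(e)}=O(4^j).
\end{equation}
Each long edge in the sum has $\ell(e)=|e|$ and $s(x)\le1.07|e|$. If there are such edges, let $r$ be twice their minimum length. Then $r>s(x)$, and $B(x,r)\subseteq B_e$ for each of them. Their total contribution is thus at most the average of $\sigma$ over $B(x,r)$, which is at most $4^j$ by (S3).

Each short edge in the sum has $\ell(e)=s(e)$ and $0.93s(e)\le s(x)\le1.07s(e)$. By \eqref{eq:Ec}, it is separated by $t_c$ for a centre $c$ within distance $12s(e)\le13s(x)$ of $x$. There are $O(1)$ such centres. Each accounts for $O(4^js(x))$ short edges, and each of these edges contributes $O(1/s(x))$. This proves \eqref{eq:pointwise}.

Now extend $S$ by $t$ at both ends, and integrate \eqref{eq:pointwise} along the extended segment. The result is $O(4^jt)$. An edge $e$ counted in (P3) appears in the sum along a subsegment of length at least $\ell(e)$, so it contributes at least $1$ to the integral.
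\end{proof}

\subsection{Proof of Theorem~\ref{thm:straight}}\label{sec:count}

By Lemmas~\ref{lem:layout} and~\ref{lem:sigma}, it suffices to show that $\RCR(G)=O(\sum_eI_e)$.

Choose $a$ so that $s_a(v)$ exceeds the diameter of $V(G)$ for every vertex $v$, and choose $b>a$ with $s_b\equiv0$. Take the partitions $\PP_a,\dots,\PP_b$ independently. The construction of $\PP_a$ has a single centre, so $\PP_a=\{V(G)\}$, while $\PP_b$ consists of singletons. Let $\QQ_j$ be the common refinement of $\PP_a,\dots,\PP_j$. We count the pairs in Lemma~\ref{lem:nested}.

The level of an edge $f$ is the least $j\ge a$ such that $\PP_j$ cuts $f$. By (P1) and (S1), the shadow $\hat f$ then lies within distance $6\ell_j(f)$ of $z_f$. For a vertex $u$, put
\[
J_u:=\{j\in\mathbb Z:4s_j(u)\ge r_u\}.
\]

\noindent\textbf{Charging the pairs.}
Let $e$ have level $i$. Charge each pair of type (a) to the edge with the larger value of $\ell_i$, breaking ties arbitrarily. By (P3) with $S=\hat e$ and $t=12\ell_i(e)$, the edge $e$ receives $O(4^i\ell_i(e))$ such pairs.

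Charge each pair of type (b) to its edge of smaller level. Fix an end $u$ of $e$ and a level $j>i$, and let $X$ be the part of $\QQ_{j-1}$ containing $u$. By (P1), $X$ lies in the closed disk $D$ of radius $4s_{j-1}(u)$ about $u$. If $X$ contains an edge, then it contains a vertex other than $u$, and so $j-1\in J_u$. Every edge $f$ of level $j$ in $X$ has $\hat f\subseteq D$ and $\ell_j(f)\le8s_{j-1}(u)$. Apply (P3) to the intersection of $D$ with the line in (b), with $t=8s_{j-1}(u)$. It shows that $O(4^js_{j-1}(u))$ pairs arise from this $u$ and $j$.

Since $\ell_i(e)=s_i(z_e)$ implies $i\in J_{z_e}$, the total charge to $e$ is
\begin{equation}\label{eq:charge}
O\Big(4^i|e|+\sum_{u\in e}\ \sum_{j\in J_u,\ j\ge i}4^js_j(u)\Big).
\end{equation}

\noindent\textbf{Bounding the expected charge.}
Fix an end $u$ of $e$. For $j\in J_u$ put $t_j:=\min\{|e|,4s_j(u)\}$, so that $r_u\le t_j\le|e|$. By (S4) and summation of a geometric series, every point $x$ satisfies $\sum_{j\in J_u:\,x\in B(u,t_j)}4^j=O(M\sigma(x))$. Therefore \eqref{eq:layout} gives
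\begin{equation}\label{eq:key}
\sum_{j\in J_u}4^jt_j\le3\sum_{j\in J_u}4^j\int_{B(u,t_j)}\rho_e=O(I_e).
\end{equation}
We compare the terms of \eqref{eq:charge} with the left side of \eqref{eq:key}, which is not random.
\begin{description}
\item[Case 1.] \emph{The term $4^i|e|$.} The partition $\PP_{i-1}$ does not cut $e$, so $|e|\le4s_{i-1}(u)$ by (P1). Hence $i-1\in J_u$ and $t_{i-1}=|e|$. The term is thus $O(I_e)$.
\item[Case 2.] \emph{Terms with $s_j(u)\le2|e|$.} Each is at most $2\cdot4^jt_j$.
\item[Case 3.] \emph{Terms with $s_j(u)>2|e|$.} Here $t_j=|e|$. The term is present only if some $\PP_k$ with $k\le j$ cuts $e$. By (S1) and (S2), $s_k(e)\ge2^{j-k}s_j(u)/2>|e|$ for all $k\le j$. So, by (P2), the term is present with probability
\[
O\Big(\sum_{k\le j}\frac{|e|}{s_k(e)}\Big)=O\Big(\frac{|e|}{s_j(u)}\Big).
\]
Its expected contribution is therefore $O(4^jt_j)$.
\end{description}
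By \eqref{eq:key}, the expected charge to $e$ is $O(I_e)$. So for some outcome there are $O(\sum_eI_e)$ pairs in all, and Lemma~\ref{lem:nested} completes the proof. \qed

\subsection{Inserting Edges}\label{sec:insert}

We now turn to Step~2, in which edges may be curves. The following lemma will handle the set $A$ of an almost embeddable graph.

\begin{lem}\label{lem:insert}
For every multigraph $K$ and every $F\subseteq E(K)$,
\[
\CR(K)=O\big(\CR(K-F)+\ssq(K)+|F|^2\big).
\]
\end{lem}

\begin{proof}
Planarize an optimal drawing of $K-F$ and add $F$ back. The resulting multigraph $K'$ has $\ssq(K')=\ssq(K)+16\CR(K-F)$ and $\CR(K)\le\CR(K')+\CR(K-F)$. So we may assume that $P:=K-F$ is drawn without crossings. We may also assume that $t:=\sqrt{\ssq(K)}>0$. Degrees below are taken in $P$.

Fix a point $o$ in the outer face. Consider the curves from $o$ to a vertex $v$ that meet the drawing only in vertices. Let $h(v)$ be the least possible sum of the degrees of the vertices that such a curve visits before $v$. If $uv\in E(P)$, then $h(v)\le h(u)+\deg(u)$, since a curve to $u$ can continue alongside $uv$. Hence the intervals $N_v:=[h(v),h(v)+\deg(v)]$ of adjacent vertices intersect.

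For $\tau$ uniform in $[0,t)$, let $U$ be the set of vertices $v$ for which $N_v$ meets $\tau+t\mathbb Z$. Then $v\in U$ with probability at most $\deg(v)/t$. So we can fix $\tau$ such that the set $F'$ of edges of $P$ incident with $U$ has size at most $\ssq(K)/t=t$.

Let $C$ be a component of $P-U$. The union of the intervals $N_v$, for $v\in V(C)$, is an interval missing $\tau+t\mathbb Z$, so its length is less than $t$. Take an optimal curve to a vertex $v$ of $C$. Its initial parts are optimal too, so the intervals of its vertices have disjoint interiors. The vertices of $C$ on the curve therefore have total degree less than $t$. By detouring around them, we reach $v$ from the outer face of $C$ while crossing fewer than $t$ edges of $C$.

Now draw the components of $P-F'$ side by side. The edges of $F\cup F'$ can be inserted through the common outer face with at most $2t|F\cup F'|$ crossings with $P-F'$ in total. Among all insertions that meet this bound, take one with the fewest crossings between inserted edges. No two inserted edges cross twice, since we could otherwise exchange their portions between two crossings. Thus $\CR(K)\le2t(|F|+t)+(|F|+t)^2$.
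\end{proof}

\subsection{Balanced Dissections}\label{sec:dissect}

We use the following inequality once for vortices and once for tree decompositions.

\begin{lem}\label{lem:decay}
Let each node $x$ of a finite rooted tree carry numbers $b_x,q_x\ge0$, with $b_x=0$ at the root. Suppose that for each node $x$ we can write $b_y=b'_y+b''_y$, for all children $y$ of $x$, with non-negative terms satisfying
\[
b'_y\le\frac{b_x}2,\qquad\sum_yb'_y\le b_x,\qquad\sum_y(b''_y)^2\le q_x .
\]
Then $\sum_xb_x^2\le12\sum_xq_x$.
\end{lem}

\begin{proof}
We have $b_y^2\le\frac32(b'_y)^2+3(b''_y)^2$. So the children of $x$ satisfy $\sum_yb_y^2\le\frac34b_x^2+3q_x$. Sum over $x$ and rearrange.
\end{proof}

Fix a tree decomposition of $G$ whose adhesion sets have size at most $k$. For $X\subseteq V(G)$, let $b(X)$ be the number of edges with exactly one end in $X$. We define a rooted tree, the \emph{dissection}, whose nodes are vertex sets that induce connected subgraphs. The root is $V(G)$.

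Given a node $X$, weight each $v\in X$ by its number of neighbours outside $X$, and give the other vertices weight $0$. The total weight is $b(X)$. Choose a bag $W_X$ that meets $X$, such that each component of $G[X]-W_X$ has weight at most $b(X)/2$. If $b(X)=0$, any bag meeting $X$ will do. Otherwise take the bag from (T1), which meets $X$ because $G[X]$ is connected. Put $Z_X:=X\cap W_X$. The children of $X$ are the vertex sets of the components of $G[X]-Z_X$. The sets $Z_X$ partition $V(G)$.

\begin{lem}\label{lem:dissect}
The nodes of the dissection satisfy $\sum_Xb(X)^2\le12k\ssq(G)$.
\end{lem}

\begin{proof}
For a child $Y$ of $X$, let $b'_Y$ be its weight. For $v\in Z_X$, let $m(v,Y)$ be the number of edges from $v$ to $Y$. Then $b(Y)=b'_Y+b''_Y$, where $b''_Y:=\sum_{v\in Z_X}m(v,Y)$. By (T2), this sum has at most $k$ non-zero terms. Hence
\[
\sum_Y(b''_Y)^2\le k\sum_{v\in Z_X}\sum_Ym(v,Y)^2\le k\sum_{v\in Z_X}\deg(v)^2 .
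\]
Apply Lemma~\ref{lem:decay}.
\end{proof}

\begin{cor}\label{cor:convex}
Every graph $G$ of treewidth $k$ satisfies $\CR^*(G)\le26(k+1)\ssq(G)$.
\end{cor}

\begin{proof}
Dissect $G$ using a tree decomposition of width $k$, whose adhesion sets have size at most $k+1$. Route $G$ in the dissection by mapping $Z_X$ to $X$. The load of $X$ is at most $b(X)+\sum_{v\in Z_X}\deg(v)$. Since $|Z_X|\le k+1$, Lemma~\ref{lem:dissect} shows that the cost is at most $26(k+1)\ssq(G)$. Place the sets $Z_X$ consecutively around a circle, in depth-first preorder. The dissection has no crossings when drawn convexly in this order. So two edges of $G$ can cross only if their paths share a node, and the number of such pairs is at most the cost.
\end{proof}

\subsection{Crossing Number of Almost Embeddable Multigraphs}

\begin{lem}\label{lem:almost}
If the underlying simple graph of a multigraph $K$ is a subgraph of a $k$-almost embeddable graph $\Gamma$, then $\CR(K)=O_k(\ssq(K))$.
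\end{lem}

\begin{proof}
We may assume that $V(K)=V(\Gamma)$. The set $F$ of edges incident with $A$ satisfies $|F|^2\le k\ssq(K)$. So, by Lemma~\ref{lem:insert}, we may assume that $A=\emptyset$. We will route $K$ with cost $O_k(\ssq(K))$ in a graph of Euler genus at most $k$. Lemma~\ref{lem:route} and Theorem~\ref{thm:genus} then finish the proof.

Assign each edge of $K$ to one of $\Gamma_0,\dots,\Gamma_p$ that contains its underlying edge. Fix a vortex $\Gamma_i$, with boundary vertices $x_1,\dots,x_m$ and bags $W_1,\dots,W_m$. An \emph{incidence} is a pair $(v,e)$, where $v\in V(\Gamma_i)$ and $e$ is an edge of $K$ at $v$. We give each incidence a \emph{target} $t$ with $v\in W_t$. If $e$ is assigned to $\Gamma_i$, both of its incidences get the index of one bag containing both ends of $e$. If $e$ is assigned to $\Gamma_0$, then $v=x_t$ for some $t$, and this $t$ is the target.

\smallskip\noindent\textbf{A tree for the vortex.}
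We build a binary tree whose nodes are intervals of integers, with root $[1,m]$. A vertex is \emph{inside} an interval $I$ if all bags containing it have their index in $I$. Let $b(I)$ count the incidences $(v,e)$ whose target is in $I$ and for which $v$ is not inside $I$. Choose $\mu(I)\in I$ so that at most $b(I)/2$ of these incidences have target below $\mu(I)$, and at most $b(I)/2$ have target above it. The children of $I$ are the non-empty intervals among $I\cap[1,\mu(I)-1]$ and $I\cap[\mu(I)+1,m]$. Every index equals $\mu(I)$ for exactly one node $I$.

Let $Z_I$ be the set of vertices of $W_{\mu(I)}$ that are inside $I$, and let $d(I):=\sum_{v\in Z_I}\deg_K(v)$. The sets $Z_I$ partition $V(\Gamma_i)$ and have size at most $k+1$. An incidence $(v,e)$ counted by $b(J)$, for a child $J$ of $I$, is either counted by $b(I)$ or has $v\in Z_I$. So Lemma~\ref{lem:decay} applies with $q_I=d(I)^2$, and gives
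\begin{equation}\label{eq:vortex}
\sum_I\big(b(I)+d(I)\big)^2\le26\sum_Id(I)^2\le26(k+1)\sum_{v\in V(\Gamma_i)}\deg_K(v)^2 .
\end{equation}

\noindent\textbf{The routing.}
Join each node $I$ to $x_{\mu(I)}$. The result is a tree that can be drawn without crossings in the disk of the vortex, with $x_1,\dots,x_m$ in their given positions. Adding one such tree to $\Gamma_0$ for each vortex yields a graph of Euler genus at most $k$.

Map $Z_I$ to $I$, and map each vertex outside the vortices to itself. If $(v,e)$ is an incidence with target $t$ and $v\in Z_I$, then $t\in I$. Let $R(v,e)$ be the path down the tree from $I$ to $x_t$. For an edge $e=uv$ assigned to a vortex, take $R(u,e)$ followed by the reverse of $R(v,e)$. For an edge $e$ assigned to $\Gamma_0$, take its underlying edge, extended by $R(v,e)$ at each end $v$ that lies in a vortex. Shorten these walks to paths.

If $R(v,e)$ contains the node $I$, then its target is in $I$, and either $v\in Z_I$ or $v$ is not inside $I$. Also, every walk that visits $x_{\mu(I)}$ includes some $R(v,e)$ containing $I$. So both $I$ and $x_{\mu(I)}$ have load at most $b(I)+d(I)$. A vertex $v$ outside the vortices has load $\deg_K(v)$. By \eqref{eq:vortex}, the cost is $O_k(\ssq(K))$.
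\end{proof}

\subsection{Proofs of Theorems~\ref{thm:wt} and~\ref{thm:main}}\label{sec:sums}

Let $G$ be $H$-minor-free. Take the tree decomposition from Theorem~\ref{thm:rs} and its dissection from Section~\ref{sec:dissect}. For a node $X$, let $G_X$ be the multigraph obtained from $G$ by identifying $V(G)\setminus X$ into one vertex $\infty$. For the root, $\infty$ is an added isolated vertex. Let $R_X$ be obtained from $G_X$ by contracting each child $Y$ of $X$ to a vertex $c_Y$.

\smallskip\noindent\textbf{Combining drawings.}
Take an optimal drawing of $R_X$ and remove a small disk around each $c_Y$. Take an optimal drawing of $G_Y$ on the sphere, remove a small disk around $\infty$, and put what remains into the hole at $c_Y$. The $b(Y)$ matching pairs of edge ends can be joined across an annulus so that any two of the joining curves cross at most once. Hence
\[
\CR(G_X)\le\CR(R_X)+\sum_Y\big(\CR(G_Y)+b(Y)^2\big).
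\]
By induction over the dissection,
\begin{equation}\label{eq:sum}
\CR(G)\le\sum_X\big(\CR(R_X)+b(X)^2\big).
\end{equation}

\noindent\textbf{Drawing $R_X$.}
Let $\Gamma$ be the torso of $W_X$ together with a vertex $\infty$ adjacent to all others. This graph is $(k+1)$-almost embeddable. We use the notation $b'_Y$ and $m(v,Y)$ from the proof of Lemma~\ref{lem:dissect}.

Each child $Y$ has a neighbour in $Z_X$, because $G[X]$ is connected. Choose $w_Y\in Z_X$ to maximize $m(w_Y,Y)$. By (T2), the neighbours of $Y$ in $Z_X$ form a clique of size at most $k$ in the torso. In particular, $b(Y)\le b'_Y+k\,m(w_Y,Y)$.

Map $c_Y$ to $w_Y$, and map the other vertices of $R_X$ to themselves. Every edge of $R_X$ can then be routed in $\Gamma$ along a path of length at most $1$. The load of $\infty$ is $b(X)$. The load of $w\in Z_X$ is at most
\[
\deg_G(w)+\sum_{Y:\,w_Y=w}b(Y)\le(k+1)\deg_G(w)+\beta_w,\qquad\text{where }\beta_w:=\sum_{Y:\,w_Y=w}b'_Y .
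\]
All other loads are $0$. Since $\sum_w\beta_w\le b(X)$, the cost is at most $2(k+1)^2\sum_{w\in Z_X}\deg_G(w)^2+3b(X)^2$. Lemmas~\ref{lem:route} and~\ref{lem:almost} now give
\[
\CR(R_X)=O_k\Big(\sum_{w\in Z_X}\deg_G(w)^2+b(X)^2\Big).
\]

The sets $Z_X$ partition $V(G)$. So \eqref{eq:sum} and Lemma~\ref{lem:dissect} yield $\CR(G)=O_k(\ssq(G))$, which proves Theorem~\ref{thm:wt}.

Combining this with Theorem~\ref{thm:straight} gives $\RCR(G)=O_H(\ssq(G))$. Finally, $\ssq(G)\le2\Delta(G)\|G\|$, and $\|G\|=O_H(|G|)$ by \cite{Kostochka,Thomason}. This proves Theorem~\ref{thm:main}. \qed

\section{Conclusion and Open Problems}\label{sec:concl}

In every proper minor-closed class, straight edges achieve $O(\ssq(G))$ crossings, and in general curved edges can do no better. For arbitrary graphs, straight edges cost only a constant factor once $\CR(G)=\Omega(\ssq(G))$. We leave two questions open.

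The first concerns graphs with few crossings. Is there a function $f$ such that $\RCR(G)\le f(\Delta(G))\CR(G)$ for every graph $G$? Bienstock and Dean \cite{BD92} proved that $\RCR(G)=O(\Delta(G)\CR(G)^2)$, and Theorem~\ref{thm:straight} gives such a linear bound when $\CR(G)=\Omega(|G|)$. Our method does not reach smaller crossing numbers, since shrinking clusters may create crossings even in planar parts of the graph.

The second concerns the constant in Theorem~\ref{thm:main}, which we obtain from the structure theorem and have not tried to optimize. What is its true order of growth for $H=K_h$? Since the constant in Theorem~\ref{thm:straight} is absolute, the answer is the same, up to a constant factor, for straight and for curved edges.

\end{document}
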